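# Inverse Scattering for the Focusing mKdV Equation with Nonzero Boundary Conditions: An Exact Theta Condition and Sharp Thresholds for Breathers and Dark Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract:** We remove the spectral hypotheses from the trace formula for the real focusing modified Korteweg–de Vries (mKdV) equation on a constant background $q_0$. For every perturbation with a finite first moment, we also prove an exact theta condition whose integer part counts bright minus dark solitons. The same argument gives an index formula for breathers and dark solitons, and from it an area theorem. If $\|q-q_0\|_{L^1}\le\pi/2$, there are no spectral singularities, and every eigenvalue is simple, imaginary and of bright type. The same holds if $\log q$ has total variation less than $2\pi$. Both constants are optimal. Finally, in the absence of spectral singularities, the Riemann–Hilbert problem is uniquely solvable for poles of any order and recovers the potential.

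## 1 Introduction

This paper concerns the real focusing mKdV equation with nonzero boundary conditions (NZBCs),
$$q_t+6q^2q_x+q_{xxx}=0,\qquad q\to q_0>0\quad\text{as }x\to\pm\infty. \tag{1}$$
A negative background is covered by $q\mapsto-q$. In a moving frame, $p=q-q_0$ solves the focusing Gardner equation, a standard model for internal waves. Its localized solutions include bright solitons, dark solitons and breathers.

Zhang and Yan [1] developed the inverse scattering transform (IST) for (1), following the approach of Biondini and Kovačič [2]. They obtained a Riemann–Hilbert problem (RHP), reconstruction and trace formulae, and a theta condition stating that the two boundary values agree. They assume that the scattering coefficient $s_{11}$ has no zeros on the continuous spectrum and finitely many off it, all simple or all double. The formalism was later extended to matrix equations [3], to higher-order poles for a nonlocal equation [4], and to asymmetric backgrounds [5]. Zhou [6] and Bilman and Miller [7] showed how to pose RHPs that accommodate arbitrary spectral singularities. Those constructions do not say which spectrum a given profile has.

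On the zero background, Klaus and Shaw proved that real single-lobe potentials have only imaginary eigenvalues [8], and that $\|q\|_{L^1}\le\pi/2$ excludes all eigenvalues [9]. Bronski and Johnson [10] interpreted the first result through the Krein signature, and Biondini and Luo [11] extended it to NZBCs. The second result has no literal extension: Biondini and Fagerstrom [12] showed that arbitrarily small perturbations of a nonzero background can have eigenvalues. For box-shaped data, the generation of solitons and breathers was studied in [13].

To our knowledge, the following questions have remained open.

- **Do the trace formula and a theta condition hold with no hypothesis on the spectrum?**
- **Although bright solitons have no area threshold, is there one for breathers, dark solitons, multiple poles and spectral singularities, and what is its value?**
- **Which conditions on a profile with many lobes guarantee the hypotheses of [1] and a uniquely solvable RHP?**

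Section 2 answers the first question (Theorems 1 and 2). Section 3 proves the index formula and the sharp thresholds (Theorems 3–5). Section 4 treats the inverse problem (Theorem 6), and Section 5 concludes.

The scattering problem for (1) is
$$\Phi_x=(ik\sigma_3+qJ)\Phi,\qquad J=i\sigma_2=\begin{bmatrix}0&1\\-1&0\end{bmatrix}. \tag{2}$$

**Remark 1.** The $\sigma_j$ are the Pauli matrices, and $*$ denotes complex conjugation. The function $p=q-q_0$ is always real, and $p\in L^1_1$ means $(1+|x|)p\in L^1(\mathbb R)$. Time is fixed until the end of Section 4.

## 2 The focusing mKdV equation with NZBCs: arbitrary spectrum

### 2.1 Direct scattering problem with NZBCs

#### 2.1.1 Uniformization variable and Jost solutions

For $\lambda\in\overline{\mathbb C_+}$, put
$$k=\sqrt{\lambda^2-q_0^2}\sim\lambda,\qquad z=k+\lambda,\qquad \omega=\frac{iq_0}{z},\qquad \gamma=1-\omega^2=\frac{2\lambda}{z}.$$
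Then $z$ is the uniformization variable of [1], and it maps $\mathbb C_+$ onto $\{\operatorname{Im}z>0,\ |z|>q_0\}$. The segment $[-q_0,q_0]$ corresponds to the branch cut, and $\lambda=0$ to the branch point $z=iq_0$.

Let $\psi=e^{i\lambda x}m_+$ and $\phi=e^{-i\lambda x}m_-$ be the solutions of (2) with
$$m_+\to(1,\omega)^T\quad(x\to+\infty),\qquad m_-\to(\omega,1)^T\quad(x\to-\infty).$$
The coefficient $s_{11}(z)$ of [1] is
$$s(\lambda)=\gamma^{-1}\det(\psi,\phi).$$
Its zeros in $\mathbb C_+$ are the *eigenvalues*. Its zeros in $\mathbb R\setminus\{0\}$ are the *spectral singularities*.

**Proposition 1.** *Let $p\in L^1$ and $c>0$.*

*(a) The functions $m_\pm$ are analytic in $\lambda\in\mathbb C_+$. For $x\in\mathbb R$ and $|\lambda|\ge c$ they are continuous and bounded, and their limits as $x\to\pm\infty$ are uniform. On this set, $m_\pm$ and $s$ depend continuously on $p\in L^1$ in the supremum norm. As $\lambda\to\infty$, we have $m_+\to(1,0)^T$ and $m_-\to(0,1)^T$ uniformly in $x$, and $s\to1$.*

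*(b) If $p\in L^1_1$, the continuity of $m_\pm$ and the uniformity of their limits hold on all of $\overline{\mathbb C_+}$.*

*(c) As $y\to+\infty$, $z\,m_{-,1}(x,iy)\to iq(x)$ at every Lebesgue point of $q$. If also $p\in L^2$, then*
$$s(iy)=1-\frac1{2y}\int(q^2-q_0^2)\,dx+o(1/y).$$

*Proof.* The reflection $(u,v)(x)\mapsto(v,u)(-x)$ exchanges the two ends, so it suffices to treat $m_-$. It solves
$$m_-(x)=\binom{\omega}{1}+\int_{-\infty}^xG(x-x')\,p(x')Jm_-(x')\,dx',$$
where
$$G(x)=I+(ik\sigma_3+q_0J+i\lambda)\frac{e^{2i\lambda x}-1}{2i\lambda}.$$
For $x\ge0$ we have $|G(x)|\le C\min(1+x,\,1+|\lambda|^{-1})$. Iteration and Gronwall's inequality give (a) and (b), apart from the limit $\lambda\to\infty$. In (b) one iterates on $x\le0$ and continues by (2).

For large $\lambda$, $G(x)=\operatorname{diag}(e^{2i\lambda x},1)+O(1/\lambda)$. The first iterated integral therefore tends to zero uniformly in $x$ by the Riemann–Lebesgue lemma, and Gronwall's inequality gives the limit.

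For (c), write $m_-=(f+\omega g,\ \omega f+g)^T$. Then
$$f_x=2i\lambda f+\frac p\lambda(kg+iq_0f),\qquad g_x=-\frac p\lambda(kf+iq_0g),\qquad s=g(+\infty). \tag{3}$$
At $\lambda=iy$, part (a) gives
$$f(x)=\int_{-\infty}^xe^{-2y(x-x')}p(x')(1+o(1))\,dx',$$
with a uniform $o(1)$. Hence $2yf\to p$ at Lebesgue points, and in $L^2$ if $p\in L^2$. The first claim follows from $zm_{-,1}=zf+iq_0g$. Integrating the equation for $g$ gives the second. ∎

#### 2.1.2 Scattering coefficient and symmetries

Set
$$A_-=\phi_2-i\phi_1,\quad B_-=\phi_2+i\phi_1,\quad A_+=\psi_1-i\psi_2,\quad B_+=\psi_1+i\psi_2,$$
so that $2\gamma s=A_+A_-+B_+B_-$. In the closed first quadrant define
$$a_\pm(x,\lambda)=\frac{e^{\mp i\lambda x}A_\pm}{1+q_0/z},\qquad R(\lambda)=\frac{B_+B_-}{A_+A_-}\bigg|_{x=0}.$$
Wherever $A_+A_-\ne0$ at $x=0$,
$$s=\frac{\lambda+q_0}{2\lambda}\,a_+(0,\lambda)\,a_-(0,\lambda)\,(1+R). \tag{4}$$
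Moreover $a_\pm\to1$ as $x\to\pm\infty$ or $\lambda\to\infty$, and $R(\infty)=1$.

Every solution $(u,v)$ of (2) satisfies
$$(\operatorname{Im}uv^*)_x=2\operatorname{Re}k\,\operatorname{Re}uv^*. \tag{5}$$
Also $|A_-|^2-|B_-|^2=4\operatorname{Im}\phi_1\phi_2^*$ and $|A_+|^2-|B_+|^2=-4\operatorname{Im}\psi_1\psi_2^*$.

Let $L=i[0,\infty)\cup[0,q_0]$. On this set $\operatorname{Re}k=0$.

**Proposition 2.** *Let $p\in L^1$. The point $\lambda=0$ is included in (a) when $p\in L^1_1$.*

*(a) The functions $A_\pm$ have no zeros on $\mathbb R\times L$. One has $|R|=1$ on the imaginary part of $L$, and $|R|<1$ on $(0,q_0]$.*

*(b) One has $s(-\lambda^*)=s(\lambda)^*$. For real $\xi$, $|s(\xi)|\ge1$ if $0<|\xi|\le q_0$, and $|s(\xi)|\le1$ if $|\xi|\ge q_0$.*

*(c) At $\lambda=q_0$,*
$$R=0,\qquad a_-=e^{-i\int_{-\infty}^xp},\qquad a_+=e^{-i\int_x^\infty p},\qquad s=e^{-i\int_{\mathbb R}p}.$$

*Proof.* For imaginary $\lambda$, the solutions $\phi,\psi$ are real and nowhere zero, so $B_\pm=A_\pm^*\neq0$. For $\lambda\in(0,q_0]$, (5) shows that $|A_\pm|^2-|B_\pm|^2$ is constant, with value $4\operatorname{Im}\omega=4\lambda/q_0$. This proves (a). It also gives
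$$|2\gamma s|\ge|A_+A_-|-|B_+B_-|\ge\prod_\pm\big(|A_\pm|^2-|B_\pm|^2\big)^{1/2}=\frac{4\lambda}{q_0}=|2\gamma|.$$
The symmetry follows by conjugating (2). For real $k$ the system is skew-Hermitian, so $|\phi|^2=|\psi|^2=\gamma$ and $|s|\le1$. Finally, at $k=0$ we have $B_\pm\equiv0$ and $(A_\pm)_x=\pm iqA_\pm$, which gives (c). ∎

**Remark 2.** Suppose the two boundary values have opposite signs. At $k=0$, both Jost solutions are then multiples of one constant eigenvector of $J$, so $s_{11}(q_0)=0$. The equality of boundary values found in [1] thus reflects the exclusion of spectral singularities there.

#### 2.1.3 Discrete spectrum

For $\operatorname{Im}\lambda>0$, introduce the two halves of the Krein form used in [8, 10]:
$$K_-=\int_{-\infty}^0\operatorname{Re}\phi_1\phi_2^*\,dx,\qquad K_+=\int_0^\infty\operatorname{Re}\psi_1\psi_2^*\,dx.$$
By (5),
$$\big(|A_\pm|^2-|B_\pm|^2\big)\big|_{x=0}=8K_\pm\operatorname{Re}k. \tag{6}$$

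On the imaginary axis write $\lambda=i\eta$, $k=i\kappa$ and $R=-e^{-i\vartheta(\eta)}$, where $\vartheta=\pi+2\arg A_++2\arg A_-$ is continuous. Real solutions of (2) satisfy $(uv_\kappa-vu_\kappa)_x=2uv$. The $\kappa$-derivatives of $\phi$ and $\psi$ decay exponentially at their respective ends, by Cauchy's estimates. Therefore
$$\frac{d\vartheta}{d\kappa}=\frac{4K_-}{|\phi(0)|^2}+\frac{4K_+}{|\psi(0)|^2}. \tag{7}$$

**Proposition 3.** *Let $p\in L^1_1$. There is $r>0$ such that $A_\pm(0,\lambda)\ne0$ and $|R|<1$ in the quarter disc $\{0<|\lambda|\le r,\ 0<\arg\lambda<\pi/2\}$. There are finitely many imaginary eigenvalues, and eigenvalues can accumulate only at spectral singularities.*

*Proof.* Since $\omega\to1$ as $\lambda\to0$, Proposition 1(b) provides $X$ such that $\operatorname{Re}m_{-,1}m_{-,2}^*\ge\frac12$ for $x\le-X$ and all small $\lambda$. Hence
$$K_-\ge\frac{e^{-2X\operatorname{Im}\lambda}}{4\operatorname{Im}\lambda}-C>0$$
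for small $\lambda\in\mathbb C_+$. Likewise $K_+>0$. Now (6) proves the first claim, and by (4) the quarter disc contains no eigenvalue.

By (7), $\vartheta$ is strictly increasing on $(0,r]$. It is continuous on $[0,r]$, so $R=-1$ only finitely often there. Thus eigenvalues do not accumulate at $0$. The rest follows from analyticity, continuity on $\mathbb R\setminus\{0\}$, and $s(\infty)=1$. ∎

At an imaginary eigenvalue $i\eta_0$ of order $n$ we have $\psi=b\phi$, with $b$ real and nonzero. Define its *sign* by
$$\varepsilon=\begin{cases}\operatorname{sgn}\big(b\,\partial_\eta^ns(i\eta)|_{\eta_0}\big),&n\text{ odd},\\0,&n\text{ even}.\end{cases}$$
At the eigenvalue, $A_+A_-=-ib|\phi|^2$. Normalizing $\vartheta(\eta_0)=0$, we get $2\gamma s=b|\phi(0)|^2\vartheta\,(1+o(1))$ as $\eta\to\eta_0$. Since $\gamma>0$ on the imaginary axis,
$$2\varepsilon=\operatorname{sgn}\vartheta(\eta_0+)-\operatorname{sgn}\vartheta(\eta_0-). \tag{8}$$

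A simple imaginary eigenvalue is called *bright* if $\varepsilon=1$ and *dark* if $\varepsilon=-1$. Its norming constant in [1] is $A[iw]=b/s_{11}'(iw)$, so $\varepsilon=\operatorname{sgn}\operatorname{Im}A[iw]$. This is the sign that separates bright from dark solitons there.

Put
$$N_d=\sum_{\text{imaginary eigenvalues}}\frac{n-\varepsilon}{2},\qquad N_b=\#\{\text{eigenvalues with }\operatorname{Re}\lambda>0\},$$
where $N_b$ is counted with multiplicity. Thus $N_b$ counts breathers. The integer $N_d$ vanishes exactly when all imaginary eigenvalues are simple and bright. A dark eigenvalue and a double imaginary eigenvalue each contribute $1$ to it.

### 2.2 Trace formula and theta condition

Let $\Gamma$ run along $L$ from $i\infty$ to $q_0$. It avoids the imaginary eigenvalues by small semicircles on the right, and it avoids $0$ by a small quarter circle in the first quadrant. The following lemma is the key step.

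**Lemma 1.** *If $p\in L^1_1$, the increment of $\arg s$ along $\Gamma$ is*
$$\Delta_\Gamma\arg s=-\int_{\mathbb R}p\,dx-2\pi N_d. \tag{9}$$

*Proof.* We treat the factors of (4) in turn.

The factor $(\lambda+q_0)/(2\lambda)$ has positive real part and is positive at both ends of $\Gamma$. It contributes $0$.

By Propositions 1 and 2, $a_-$ is continuous and zero-free on the compact rectangle $[-\infty,0]\times(L\cup\{i\infty\})$. It equals $1$ on the sides $x=-\infty$ and $\lambda=i\infty$. The increment of $\arg a_-(0,\cdot)$ along $L$ therefore equals the increment along the side $\lambda=q_0$, which is $-\int_{-\infty}^0p$. Small detours do not change it. In the same way, $a_+$ contributes $-\int_0^\infty p$.

By Propositions 2 and 3, $\operatorname{Re}(1+R)>0$ on $\Gamma$ outside the semicircles. The values of $1+R$ at the two ends are $2$ and $1$. Its contribution is therefore the sum, over the semicircles, of the true increment of its argument minus the increment of the principal argument.

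Consider the semicircle around an eigenvalue of order $n$, and let its radius shrink. The true increment tends to $-n\pi$. On the axis, $1+R=1-e^{-i\vartheta}$ has principal argument close to $\frac\pi2\operatorname{sgn}\vartheta$. The path runs downward, so by (8) the principal increment tends to $-\varepsilon\pi$. The difference is a multiple of $2\pi$, so for small radius it equals $-(n-\varepsilon)\pi$. Summing gives $-2\pi N_d$. ∎

Let $\lambda_j$ denote all eigenvalues, repeated according to multiplicity.

**Theorem 1 (Trace formula).** *For every $p\in L^1_1$, one has $\sum\operatorname{Im}\lambda_j<\infty$ and*
$$s(\lambda)=\Pi(\lambda)e^{iF(\lambda)},\qquad \Pi=\prod_j\frac{\lambda-\lambda_j}{\lambda-\lambda_j^*},\qquad F=\int_{\mathbb R}\frac{\lambda\,d\nu(\xi)}{\xi^2-\lambda^2}. \tag{10}$$
*Here $d\nu=-\pi^{-1}\log|s(\xi)|\,d\xi+d\nu_s$ is even, and $\nu_s\ge0$ is a finite singular measure carried by the spectral singularities. Moreover,*
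$$(\xi^2-q_0^2)\,d\nu\ge0,\qquad \liminf_{\lambda\to0}|s(\lambda)|\ge1. \tag{11}$$

In terms of the reflection coefficients of [1], the density of $\nu$ is $(2\pi)^{-1}\log(1-\rho\tilde\rho)$.

*Proof.* We use the canonical factorization [14]. A nonzero function that is analytic in $\mathbb C_+$ and continuous on $\overline{\mathbb C_+}\cup\{\infty\}$ is the product of a unimodular constant, a Blaschke product, a factor $e^{i\tau\lambda}$ with $\tau\ge0$, a singular inner function and an outer function. Its singular measure is supported on its real zeros.

Apply this to $\tilde s=\lambda s/(\lambda+i)$, noting that $\lambda/(\lambda+i)$ is outer. The zeros form a bounded set, so the Blaschke condition reads $\sum\operatorname{Im}\lambda_j<\infty$. By Proposition 2(b), $\nu$ is even. Letting $\lambda\to i\infty$ shows that $\tau=0$ and that the constant is $1$. This gives (10), with $\nu_s$ carried by the spectral singularities and possibly the point $0$.

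We exclude an atom at $0$. In the variable $\lambda^2$, $\operatorname{Re}(1+R)$ is a positive harmonic function in a half disc, by Proposition 3. Hopf's lemma and (4) give $|\tilde s|\ge c|\lambda|^2$ on the ray $\arg\lambda=\pi/4$ near $0$. An atom would force $|\tilde s|\le Ce^{-c'/|\lambda|}$ on that ray, a contradiction.

The first inequality in (11) now follows from Proposition 2(b). For the second, use
$$\log|s|=\log|\Pi|-\int\frac{\operatorname{Im}\lambda}{|\xi-\lambda|^2}\,d\nu(\xi).$$
As $\lambda\to0$, $|\Pi|\to1$ because no eigenvalues accumulate at $0$. The interval $[-q_0,q_0]$ makes a nonnegative contribution to $\log|s|$, and the rest of the line contributes $O(\operatorname{Im}\lambda)$. ∎

The theta condition of [1] comes from evaluating the trace formula at $z=0$. We evaluate it at $z=q_0$ instead, and Lemma 1 fixes the multiple of $2\pi$. Let
$$\alpha(\lambda)=\int_{-q_0}^{q_0}\frac{\operatorname{Im}\lambda}{|\xi-\lambda|^2}\,d\xi\in(0,\pi)$$
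be the angle subtended at $\lambda$ by $[-q_0,q_0]$.

**Theorem 2 (Exact theta condition).** *For every $p\in L^1_1$,*
$$\int_{\mathbb R}(q-q_0)\,dx=\pi\sum\varepsilon-\sum_j\alpha(\lambda_j)-q_0\int_{\mathbb R}\frac{d\nu(\xi)}{\xi^2-q_0^2}. \tag{12}$$
*The first sum runs over the distinct imaginary eigenvalues. The two subtracted terms are finite and nonnegative.*

*Proof.* We compute $\Delta_\Gamma\arg s$ from (10).

No eigenvalues accumulate on $[-q_0,q_0]$. Hence $s/\Pi$ is continuous and nonzero near $(0,q_0]$, and $F$ extends continuously to that segment. Since $F(i\infty)=0$, the factor $e^{iF}$ contributes $\operatorname{Re}F(q_0)$. For $\lambda^2=q_0^2+iy$,
$$\operatorname{Re}\frac F\lambda=\int\frac{(\xi^2-q_0^2)\,d\nu}{(\xi^2-q_0^2)^2+y^2}.$$
Let $y\downarrow0$. By (11) and monotone convergence, $\operatorname{Re}F(q_0)=q_0\int d\nu/(\xi^2-q_0^2)$, and this integral is finite.

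The product $\Pi$ converges uniformly on $\Gamma$, so we may treat its factors separately. The factor of an imaginary eigenvalue $i\eta$ stays in the closed lower half-plane along $\Gamma$. It contributes $-2\arctan(\eta/q_0)=\alpha(i\eta)-\pi$.

For a pair $\lambda_j,-\lambda_j^*$ off the axis, the product of the two factors is positive on the imaginary axis. Along $[0,q_0]$ its argument increases by $2\alpha(\lambda_j)=\alpha(\lambda_j)+\alpha(-\lambda_j^*)$.

Altogether,
$$\Delta_\Gamma\arg s=q_0\int\frac{d\nu}{\xi^2-q_0^2}+\sum_j\alpha(\lambda_j)-\pi\sum n.$$
Comparing with (9) and using $2N_d=\sum(n-\varepsilon)$ gives (12). ∎

**Corollary 1.** *If $p\in L^1_1\cap L^2$, then*
$$\begin{aligned}\|p\|_{L^2}^2={}&4\pi q_0N_d+4\sum_{\lambda_j=i\eta_j}\Big(\eta_j-q_0\arctan\frac{\eta_j}{q_0}\Big)\\&+\sum_{\operatorname{Re}\lambda_j\ne0}\big(4\operatorname{Im}\lambda_j+2q_0\alpha(\lambda_j)\big)+2\int\frac{\xi^2\,d\nu}{\xi^2-q_0^2}.\end{aligned}$$
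*Every term is nonnegative. In particular, $N_d\le\|p\|^2_{L^2}/(4\pi q_0)$.*

*Proof.* Expand (10) at $\lambda=iy$ and use Proposition 1(c), with monotone convergence on $|\xi|>q_0$. This yields $\int(q^2-q_0^2)=4\sum\operatorname{Im}\lambda_j+2\nu(\mathbb R)$. Subtract $2q_0$ times (12). ∎

**Remark 3.** The one-soliton potentials are
$$p=\frac{2\eta^2}{q_0\pm\sqrt{\eta^2+q_0^2}\cosh2\eta x},\qquad s=\frac{\lambda-i\eta}{\lambda+i\eta},\qquad\varepsilon=\pm1.$$
Direct integration gives $\int p=\pm\pi-\alpha(i\eta)$, in agreement with (12).

As $\eta\to0$, the dark soliton has $\|p\|_{L^2}^2\to4\pi q_0$, so the constant in Corollary 1 is optimal. It also converges in $L^1$ to the algebraic soliton $p=-4q_0/(1+4q_0^2x^2)$ (see [15]). This limit has $s\equiv1$ and $\int p=-2\pi$. Hence the first moment in Theorem 2 cannot be replaced by any moment of lower order.

## 3 The focusing mKdV equation with NZBCs: sharp spectral thresholds

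### 3.1 Index formula

If there are no spectral singularities, let $\delta(\xi)$ be the continuous argument of $s$ on $[q_0,\infty]$ with $\delta(\infty)=0$.

**Theorem 3.** *Let $p\in L^1_1$ have no spectral singularities. Then the discrete spectrum is finite, and*
$$N_b+N_d=-\frac1{2\pi}\Big(\delta(q_0)+\int_{\mathbb R}p\,dx\Big). \tag{13}$$
*In particular, suppose $p$ is joined to $0$ by a continuous path in $L^1$ of potentials without spectral singularities. Then all its eigenvalues are simple, imaginary and bright.*

*Proof.* Finiteness follows from Proposition 3. The argument principle on the contour formed by $\Gamma$, the ray $[q_0,\infty)$ and a large arc gives $2\pi N_b=\Delta_\Gamma\arg s-\delta(q_0)$. With (9), this is (13).

Along the path, $\delta(q_0)+\int p$ is continuous by Proposition 1(a). It lies in $2\pi\mathbb Z$ by Proposition 2(c), and it vanishes at $p=0$. Hence it vanishes throughout. ∎

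### 3.2 Potentials with only bright solitons

For $k>0$, let $\chi_0=\arctan(q_0/k)$ and define
$$\Lambda(k)=\inf_\chi\Big\{\int_{\mathbb R}|q\cos\chi-k\sin\chi|\,dx+\tfrac12\operatorname{Var}\chi\Big\}.$$
The infimum is over real functions $\chi(x)$ of bounded variation with $\chi(\pm\infty)=\chi_0$. The next lemma is a unitary analogue of Visser's transmission bound [16], which also uses a free auxiliary function.

**Lemma 2.** *If $p\in L^1$ and $\Lambda(k)<\pi/2$, then $\big|s\big(\sqrt{k^2+q_0^2}\big)\big|\ge\cos\Lambda(k)$.*

*Proof.* Mollifying $\chi$ preserves its limits and does not increase its variation. The mollifications converge to $\chi$ boundedly almost everywhere, and their difference from $\chi$ tends to $0$ in $L^1$. The integral in $\Lambda$ therefore converges too, and we may take $\chi$ smooth.

The vector $w=\gamma^{-1/2}e^{-i\chi\sigma_1/2}\phi$ has unit length and satisfies
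$$w_x=\Big[i(k\cos\chi+q\sin\chi)\sigma_3+(q\cos\chi-k\sin\chi)J-\tfrac i2\chi_x\sigma_1\Big]w. \tag{14}$$
Since $\omega=i\tan(\chi_0/2)$, we have $|w_2(-\infty)|=1$, and (3) gives $|w_2(+\infty)|=|s|$.

The diagonal entries in (14) are imaginary. The off-diagonal entries have modulus at most $h=|q\cos\chi-k\sin\chi|+\frac12|\chi_x|$. So $\big||w_1|_x\big|\le h|w_2|$ and $\big||w_2|_x\big|\le h|w_1|$ almost everywhere. The angle $\beta=\arg(|w_2|+i|w_1|)\in[0,\pi/2]$ therefore obeys $|\beta_x|\le h$. As $\beta(-\infty)=0$ and $|s|=\cos\beta(+\infty)$, the claim follows. ∎

**Theorem 4.** *Let $p\in L^1$, and suppose $\Lambda(k)<\pi/2$ for every $k>0$. Then there are no spectral singularities, and every eigenvalue is simple, imaginary and bright. If $p\in L^1_1$, there are finitely many eigenvalues. The hypothesis holds in each of the following cases:*

*(a) $\|q-q_0\|_{L^1}\le\pi/2$;*

*(b) $q>0$ and $\operatorname{Var}\log q<2\pi$;*

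*(c) $q\ge0$, and $q$ is monotone on each of $(-\infty,x_1]$, $[x_1,x_2]$ and $[x_2,\infty)$ for some $x_1\le x_2$.*

*Proof.* Let $p_\tau=p\,\mathbf 1_{(-\tau,\tau)}$ for $0\le\tau\le\infty$. Replacing $\chi$ by $\chi_0$ outside $(-\tau,\tau)$ increases neither term in the definition of $\Lambda$. Hence every $p_\tau$ satisfies the hypothesis. By Lemma 2 and Proposition 2(b), none of them has a spectral singularity. For finite $\tau$ we have $p_\tau\in L_1^1$, and Theorem 3 shows that all its eigenvalues are simple, imaginary and bright.

Now let $\tau\to\infty$, so that $s_\tau\to s$ locally uniformly in $\mathbb C_+$. By Hurwitz's theorem, all zeros of $s$ in $\mathbb C_+$ are imaginary. A zero of order $n$ is the limit of $n$ bright zeros of $s_\tau$. Their constants $b$ converge to a common nonzero value, so $\partial_\eta s_\tau$ has the same sign at all of them. Consecutive simple zeros of a real function have derivatives of opposite signs. Therefore $n=1$, and the limiting zero is bright. Finiteness for $p\in L^1_1$ follows from Theorem 3.

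In case (a), the choice $\chi=\chi_0$ gives
$$\Lambda(k)\le\frac{k}{\sqrt{k^2+q_0^2}}\,\|p\|_{L^1}<\frac\pi2.$$
In cases (b) and (c), choose $\chi=\arctan(q/k)$, so that $\Lambda\le\frac12\operatorname{Var}\chi$. In (b), the bound $d\chi/d\log q=kq/(k^2+q^2)\le\frac12$ gives $\operatorname{Var}\chi<\pi$. In (c), $\operatorname{Var}\chi=2(\max\chi-\min\chi)<\pi$. ∎

Cases (a) and (b) allow any number of lobes. Case (c) allows a hump together with a well, and it contains the integrable single-lobe profiles above the background treated in [11].

### 3.3 Optimality of the constants

**Theorem 5.** *Fix $q_0>0$. Each of the following occurs for some $p\in C_c^\infty$ with $\|p\|_{L^1}$ arbitrarily close to $\pi/2$: a non-imaginary eigenvalue, a dark eigenvalue, a double imaginary eigenvalue, and a spectral singularity.*

*Spectral singularities also occur for positive $q$, with $p$ compactly supported and $\operatorname{Var}\log q$ arbitrarily close to $2\pi$.*

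*Proof.* The scaling $q(x)\mapsto\ell q(\ell x)$ preserves $\|p\|_{L^1}$ and dilates the spectrum. We may therefore choose the value of $q_0$.

Fix a large $T$. For $c\in[\frac{15}4,\frac{17}4]$, define $a_1,a_2,a_3\in(-\frac\pi2,\frac\pi2)$ by
$$\tan a_1=T,\qquad\tan a_2=\frac4{T-c/T},\qquad\tan a_3=-\frac cT.$$
Take $\varrho\in C_c^\infty$ with $\varrho\ge0$ and $\int\varrho=1$, and put
$$q_0=h,\qquad p(x)=\sum_{j=1}^3\frac{a_j}h\,\varrho\Big(\frac{x-j}h\Big).$$
For small $h$, $\|p\|_{L^1}=\sum|a_j|=\pi/2+O(1/T)$.

As $h\to0$, the transfer matrix of (3) across the $j$th bump tends to $e^{a_jJ}$. Between consecutive bumps, $f$ is multiplied in the limit by $\zeta=e^{2i\lambda}$. With $C_j=\cos a_j$ and $t_j=\tan a_j$, we obtain
$$s\to C_1C_2C_3\big[1-t_2(t_1+t_3)\zeta-t_1t_3\zeta^2\big]=C_1C_2C_3\,(1-4\zeta+c\zeta^2).$$
The convergence is uniform in $c$ and on the rectangle $|\operatorname{Re}\lambda|\le1$, $\frac1{10}\le\operatorname{Im}\lambda\le1$. The limit has exactly two zeros in this rectangle, both interior:
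$$\lambda=\tfrac i2\log\big(2\pm\sqrt{4-c}\big).$$
For small $h$, then, $s$ also has exactly two zeros $\lambda_1,\lambda_2$ there. They form a set invariant under $\lambda\mapsto-\lambda^*$.

- For $c=\frac{17}4$, they are not imaginary.
- For $c=\frac{15}4$, they are simple and imaginary. At a zero, $b$ has the sign of $f$ to the right of the support. Just after the third bump, the limiting value of $f$ is $\zeta C_1C_2(t_1\zeta+t_2)/C_3>0$. Thus $b>0$ at both zeros, while $\partial_\eta s$ has opposite signs. One of them is dark.
- The quantity $(\lambda_1-\lambda_2)^2$ is real and continuous in $c$, and it changes sign. Where it vanishes, there is a double imaginary eigenvalue.
- For $c=\frac{17}4$, Theorem 3 forces $\tau p$ to have a spectral singularity for some $\tau\in(0,1]$. By Theorem 4(a), $\|\tau p\|_{L^1}>\pi/2$.

For the last assertion, take an integer $N\ge2$ and set
$$\Delta=\frac\pi{2N},\qquad k=q_0\tan\Big(\frac\pi4+\frac\Delta2\Big),\qquad q_1=\frac{k^2}{q_0}.$$
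Let $q$ take the values $q_1,q_0,\dots,q_0,q_1$ on $2N-1$ consecutive intervals, each of length $\pi/(2\sqrt{k^2+q^2})$. Let $q=q_0$ elsewhere.

Use $\chi=\arctan(q/k)$ in the definition of $w$. Each interval multiplies $w$ by $i\sigma_3$, and the $2N$ jumps multiply it alternately by $e^{-i\Delta\sigma_1/2}$ and $e^{i\Delta\sigma_1/2}$. The total product is $i^{2N-1}\sigma_3e^{-iN\Delta\sigma_1}$. This matrix is off-diagonal, so $s\big(\sqrt{k^2+q_0^2}\big)=0$. Finally,
$$\operatorname{Var}\log q=4N\log\tan\Big(\frac\pi4+\frac\pi{4N}\Big)\to2\pi\qquad(N\to\infty).\ ∎$$

## 4 Inverse scattering problem with NZBCs

### 4.1 Formulation of the RHP

Let $p\in L^1_1$ have no spectral singularities. We return to the $z$-plane and the notation of [1, Sec. 2]:
$$D_\pm=\{\pm\operatorname{Im}\lambda(z)>0\},\qquad\Sigma=(\mathbb R\setminus\{0\})\cup\{|z|=q_0\},\qquad\theta=\lambda\big[x+(4k^2-2q_0^2)t\big].$$
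The Jost matrices are $\Phi_\pm=\mu_\pm e^{i\theta\sigma_3}$, and $\Phi_+=\Phi_-S$. At $t=0$, $\Phi_{+1}=\psi$ and $\Phi_{-2}=\phi$. The reflection coefficients are $\rho=s_{21}/s_{11}$ and $\tilde\rho=s_{12}/s_{22}$. Put
$$M=(\mu_{+1}/s_{11},\ \mu_{-2})\ \text{ in }D_+,\qquad M=(\mu_{-1},\ \mu_{+2}/s_{22})\ \text{ in }D_-.$$
Then $\det M=1+q_0^2/z^2$. The symmetries $z\mapsto z^*$ and $z\mapsto-q_0^2/z$ of [1] carry our results to all four components of $D_+\cup D_-$. In particular, the set $Z$ of zeros of $s_{11}$ in $D_+$ and of $s_{22}$ in $D_-$ is finite.

Let $z_0\in Z\cap D_+$ have order $n$. Choose $j$ with $\phi_j(0,z_0)\neq0$, and put $b(z)=\psi_j(0,z)/\phi_j(0,z)$. Then $\psi-b\phi=O((z-z_0)^n)$ at $x=0$, and hence at every $x$ by (2). Let $c_{z_0}(z)$ be the principal part of $b/s_{11}$ at $z_0$. For $z_0\in Z\cap D_-$, define $c_{z_0}$ in the same way from $\Phi_{+2}$, $\Phi_{-1}$ and $s_{22}$.

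The RHP asks for a matrix $M$ with the following properties.

1. $M$ is analytic in $(D_+\cup D_-)\setminus Z$. It extends continuously from each component to $\Sigma\setminus\{\pm iq_0\}$, and it is bounded near $\pm iq_0$.
2. On $\Sigma\setminus\{\pm q_0,\pm iq_0\}$,
$$M^-=M^+\begin{bmatrix}1&\tilde\rho e^{2i\theta}\\-\rho e^{-2i\theta}&1-\rho\tilde\rho\end{bmatrix}.$$
3. At $z_0\in Z\cap D_+$ and $z_0\in Z\cap D_-$, respectively, the following products are analytic:
$$M\begin{bmatrix}1&0\\-c_{z_0}e^{-2i\theta}&1\end{bmatrix},\qquad M\begin{bmatrix}1&-c_{z_0}e^{2i\theta}\\0&1\end{bmatrix}.$$
4. $M\to I$ as $z\to\infty$, and $M(z)=\dfrac{iq_0}z\,M(-q_0^2/z)\,\sigma_1$.

### 4.2 Unique solvability and reconstruction formula

**Theorem 6.** *Let $p\in L^1_1$ have no spectral singularities. For each $x$ the RHP has exactly one solution, and almost everywhere*
$$q(x)=-i\lim_{z\to i\infty}zM_{12}(x,z).$$
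*Thus $\rho$, $\tilde\rho$, $Z$ and the $c_{z_0}$ determine $q$. If the hypothesis of Theorem 4 holds, then all poles are simple and imaginary, and $\operatorname{Im}A[iw]>0$ at each pole $iw$ with $w>q_0$.*

*Proof.* The matrix $M$ of Section 4.1 is a solution. The jump and the symmetry are the identities derived in [1], and property 3 holds by construction. Continuity and normalization follow from Proposition 1. Boundedness near $\pm iq_0$ follows from Proposition 1(b) and (11).

Let $\widetilde M$ be another solution, and put $H=\widetilde MM^{-1}$. By properties 1–3 and Morera's theorem, $H$ is analytic outside $\{0,\pm iq_0\}$. By property 4,
$$H(z)=H(-q_0^2/z),$$
so $H\to I$ both at $\infty$ and at $0$.

Since $\det M$ has simple zeros at $\pm iq_0$, the matrix $H$ has at most simple poles there. The involution $z\mapsto-q_0^2/z$ fixes these points and has derivative $-1$ at them. Each residue therefore equals its own negative and vanishes. Liouville's theorem gives $H=I$.

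The reconstruction formula is Proposition 1(c), and the last claim is Theorem 4. ∎

Suppose $q$ solves (1) and $q-q_0$ is a smooth function of $t$ with values in the Schwartz class. Then the Jost solutions satisfy both Lax equations [1], so the scattering data above do not depend on $t$. It is therefore enough to check a condition of Theorem 4 at $t=0$. The RHP then represents $q$ at all times.

## 5 Conclusions and discussions

For real perturbations with a finite first moment, the trace formula holds with no assumption on the zeros of the scattering coefficient. The theta condition has an exact form that records the signs of the solitons. The index formula shows that breathers, dark solitons and multiple poles cannot appear along a deformation from the background until a spectral singularity has occurred. This gives an area theorem on a nonzero background with the optimal constant $\pi/2$, and a variation criterion with the optimal constant $2\pi$. Under either criterion, the spectral assumptions of the simple-pole IST in [1] become consequences of an inequality on the initial profile.

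Our statements about solitons and breathers concern the scattering data, and we have not derived long-time asymptotics. We have also not characterized the range of the scattering map. Boundary values of opposite signs always produce a spectral singularity (Remark 2), and they would require a different index formula.
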